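\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LS}{L_{\mathcal S}}
\newcommand{\ap}{\mathrm{a}^+}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\baselineskip=15pt

\title[A short proof of the Humbert--Raschel theorem]{A short proof of the Humbert--Raschel theorem on discrete harmonic polynomials in orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Humbert and Raschel showed that a multidimensional orthant carries, up to scaling, at most one asymptotically positive discrete harmonic polynomial vanishing on its boundary, that such a polynomial forces the orthant to be a Weyl chamber, and that every planar Weyl chamber carries one. We give a short proof of this theorem from first principles. The first two assertions come from one classical fact, applied twice: a non-zero homogeneous harmonic polynomial has no non-constant non-negative factor. The third comes from a one-line formula. We also observe that the third assertion fails in every dimension $d\geq 3$.
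\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Fix $d\geq 2$ and a random walk in $\R^d$ whose steps belong to a finite set $\mathcal S$, the step $s=(s_1,\ldots,s_d)$ being taken with probability $a(s)$. The walk is centered and its covariance matrix is the identity:
\begin{equation}
\label{eq:moments}
\sum_{s\in\mathcal S}a(s)=1,\qquad \sum_{s\in\mathcal S}a(s)s_i=0,\qquad \sum_{s\in\mathcal S}a(s)s_is_j=\delta_{i,j}\qquad(1\leq i,j\leq d).
\end{equation}
We call a function $f$ \emph{discrete harmonic} on a set if
\[
\LS f(x):=\sum_{s\in\mathcal S}a(s)f(x+s)-f(x)
\]
vanishes there. The word \emph{harmonic}, used alone, refers to the usual Laplacian $\Delta$. Our cone is a multidimensional orthant, that is, the image of $\R_+^d$ under a linear automorphism. We write it as
\[
C=\{x\in\R^d : f_1(x)\geq0,\ldots,f_d(x)\geq 0\},
\]
where $f_1,\ldots,f_d$ are linearly independent linear forms of norm one.

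To condition the walk never to leave $C$, one needs a positive harmonic function for the killed walk. Denisov and Wachtel \cite{DW} construct such a function in great generality, but closed forms are rare. A well-known exception is the Vandermonde determinant for certain non-colliding walks \cite{KOR}. This suggests asking which cones admit a polynomial solution of the Dirichlet problem for $\LS$. Humbert and Raschel \cite{HR} make the question precise as follows, the \emph{dominant term} of a non-zero polynomial being its homogeneous component of highest degree.

\begin{defn}
An \emph{$\ap$-polynomial on $C$} is a real polynomial which is discrete harmonic on $C$, vanishes on $\partial C$, and has a dominant term that is positive in the interior of $C$.
\end{defn}

Their answer involves reflection groups, for which we use the terminology of \cite{Hu}. Write $r_F$ for the orthogonal reflection in a hyperplane $F$. The \emph{walls} of $C$ are the hyperplanes $F_i=\ker f_i$, and $H$ is the group generated by the $d$ reflections $r_i=r_{F_i}$. A \emph{mirror} is a hyperplane $F$ such that $r_F\in H$. For each mirror we fix a linear form $f_F$ of norm one with kernel $F$. When $H$ is finite it is a finite Coxeter group, and its \emph{Weyl chambers} are the closures of the connected components of the complement of the mirrors. In that case we set
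\[
P_0=\prod_{F\text{ mirror}}f_F .
\]

The purpose of this note is to give a simpler proof of the main theorem of \cite{HR}.

\begin{thm}[Humbert and Raschel {\cite[Thm~1]{HR}}]
\label{thm:main}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{it:nec} Suppose that $C$ carries an $\ap$-polynomial $P$. Then $H$ is finite, $C$ is one of its Weyl chambers, and $P$ is unique up to a positive factor. Moreover, the dominant term of $P$ is proportional to $P_0$.
\item\label{it:suf} When $d=2$, every Weyl chamber, that is, every wedge of angle $\pi/n$ with $n$ a positive integer, carries an $\ap$-polynomial.
\end{enumerate}
\end{thm}

The version for $\R_+^d$ and a general covariance matrix \cite[Thm~2]{HR} is the same statement after a linear change of variables. We now compare our argument with the earlier ones.

\medskip

First, the proof of \ref{it:nec} in \cite{HR} restricts the dominant term to the sphere and invokes the classification of polyhedral nodal domains by Gohier, Humbert and Raschel \cite[Thm~14]{GHR}. It goes back to the proof of that classification to identify the dominant term, and obtains uniqueness through a gluing and unique continuation argument. From these two papers we keep the passage to the dominant term and the idea of showing that it is antisymmetric, hence divisible by $P_0$. The simplification is that a single elementary lemma of Brelot and Choquet \cite{BC} (Lemma~\ref{lem:BC}, proved below) gives both the antisymmetry and the identification with $P_0$. We need no result on nodal domains or Dirichlet eigenfunctions, no unique continuation, and no theorem on Coxeter groups. Even the harmonicity of $P_0$ is not used. The use of this lemma to divide harmonic polynomials is known in another context, see Logunov and Malinnikova \cite{LM} and the related results of Murdoch \cite{Mu}.

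\medskip

Second, we know of two earlier proofs of \ref{it:suf}. Both correct the harmonic polynomial $\Ima (x_1+\mathrm{i}x_2)^n$ by terms of lower degree, and so does ours. In \cite{HR} the correction comes from a dimension count and an injectivity lemma, which itself rests on the uniqueness argument. Denisov, Elizarov and Wachtel \cite{DEW}, who treat lattice walks under a moment condition, give a constructive proof. They write the Poisson equation in the wedge as a linear system in each degree, and establish its invertibility by an explicit row reduction. We also proceed one degree at a time, but in the coordinates $z,\bar z$, as is customary for boundary problems in plane sectors. There the solutions can be written down at once, see \eqref{eq:g}, so that neither injectivity nor invertibility has to be proved.

\medskip

Finally, it is asked at the end of \cite[Sec.~2]{HR} whether \ref{it:suf} extends to higher dimensions. Without a further hypothesis on the walk, it does not.

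\begin{thm}
\label{thm:counter}
For every $d\geq3$ there is a walk with steps in $\{-1,1\}^d$, satisfying \eqref{eq:moments}, for which the Weyl chamber $\R_+^d$ carries no $\ap$-polynomial.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

Let $\mathcal E$ be the set of real homogeneous harmonic polynomials that vanish on all the walls of $C$. The first lemma, which also appears in \cite{HR,DEW}, is the only place where \eqref{eq:moments} is used. A polynomial of negative degree is understood to be zero.

\begin{lem}
\label{lem:taylor}
Let $P$ be a real or complex polynomial of degree $k$ with dominant term $D$. Then $\LS P-\frac12\Delta D$ has degree at most $k-3$. If $P$ is real, discrete harmonic on $C$ and zero on $\partial C$, then $D\in\mathcal E$.
\end{lem}

\begin{proof}
By Taylor's formula and \eqref{eq:moments}, $\LS P-\frac12\Delta P$ is a linear combination of derivatives of $P$ of order at least three. This gives the first claim. For the second, $\LS P$ vanishes on an open subset of $\R^d$ and $P|_{F_i}$ vanishes on an open subset of $F_i$, so both polynomials are zero. Their components of degrees $k-2$ and $k$ are $\frac12\Delta D$ and $D|_{F_i}$, respectively.
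\end{proof}

\begin{lem}[Brelot and Choquet \cite{BC}]
\label{lem:BC}
Let $E\neq0$ be a homogeneous harmonic polynomial. If $E=AB$ for real polynomials $A$ and $B$, with $A\geq0$ on $\R^d$, then $A$ is constant.
\end{lem}

\begin{proof}
Put $k=\deg E$ and $\gamma(x)=e^{-|x|^2/2}$. If $Q$ is a homogeneous polynomial of degree $j<k$, Euler's identity gives
\[
\dv\bigl(\gamma\,(E\nabla Q-Q\nabla E)\bigr)=\gamma E\,\Delta Q+(k-j)\,\gamma EQ .
\]
The left-hand side has integral zero over $\R^d$, so $\int\gamma EQ=0$ by induction on $j$. By linearity this holds for every polynomial $Q$ of degree less than $k$. But $\int\gamma EB=\int\gamma AB^2>0$. Hence $\deg B=k$.
\end{proof}

\begin{prop}
\label{prop:chamber}
Suppose that some $D\in\mathcal E$ is positive in the interior of $C$. Then $H$ is finite, $C$ is a Weyl chamber of $H$, the polynomial $P_0$ divides every element of $\mathcal E$, and $D/P_0$ is constant.
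\end{prop}

\begin{proof}
Expanding a polynomial $Q$ in orthonormal coordinates, one of which is $f_i$, we see that
\begin{equation}
\label{eq:even}
\text{if } Q\circ r_i=Q \text{ and } Q|_{F_i}=0, \text{ then } f_i^2 \text{ divides } Q.
\end{equation}

\emph{Antisymmetry.} Let $E\in\mathcal E$. The homogeneous harmonic polynomial $E+E\circ r_i$ is divisible by $f_i^2$ by \eqref{eq:even}, so it is zero by Lemma~\ref{lem:BC}. Therefore $E\circ h=\det(h)E$ for all $h\in H$. Taking $h=r_F$ shows that $E$ vanishes on every mirror $F$, that is, $f_F$ divides $E$.

\emph{The chamber.} The forms $f_F$ are pairwise non-proportional and divide $D\neq 0$, so there are finitely many mirrors. Their unit normal vectors span $\R^d$, and $H$ permutes these vectors because $r_{hF}=hr_Fh^{-1}$. Hence $H$ is finite, and $P_0$ divides every $E\in\mathcal E$. The interior of $C$ is connected, it meets no mirror since $D>0$ there, and its boundary is covered by mirrors. Thus $C$ is a Weyl chamber.

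\emph{The quotient.} Write $D=AP_0$. Since $A$ has no zero in the interior of $C$, we may choose the sign of $P_0$ so that $A\geq0$ on $C$. Each $r_i$ permutes the forms $f_F$ up to sign, so $P_0\circ r_i=\pm P_0$. As $P_0$ has no repeated factor, \eqref{eq:even} excludes the plus sign. Since also $D\circ r_i=-D$, the polynomial $A$ is $H$-invariant.

A classical argument shows that every $H$-orbit meets $C$. Fix $p$ in the interior of $C$ and let $y$ be a point of the orbit nearest to $p$. For every $i$,
\[
0\leq|r_iy-p|^2-|y-p|^2=4f_i(y)f_i(p),
\]
so $y\in C$. Consequently $A\geq0$ on $\R^d$, and $A$ is constant by Lemma~\ref{lem:BC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:nec}]
By Lemma~\ref{lem:taylor}, Proposition~\ref{prop:chamber} applies to the dominant term of any $\ap$-polynomial. This gives everything except uniqueness. It also shows that if $P$ and $P'$ are $\ap$-polynomials, then $\deg(P'-cP)<\deg P_0$ for some $c>0$. If $P'-cP$ were non-zero, its dominant term would belong to $\mathcal E$ by Lemma~\ref{lem:taylor}, and would thus be divisible by $P_0$. Its degree forbids this, so $P'=cP$.
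\end{proof}

The second part uses only Lemma~\ref{lem:taylor}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:suf}]
Choose orthonormal coordinates in which $C=\{0\leq\arg z\leq\pi/n\}$, where $z=x_1+\mathrm{i}x_2$, and put $q=e^{2\pi\mathrm{i}/n}$. The walls are the lines $z=\bar z$ and $z=q\bar z$. For $j,k\geq1$ with $m:=j+k<n$ we have $q^m\neq1$, and we define
\begin{equation}
\label{eq:g}
g_{j,k}=z^j\bar z^k-\bar z^m-\frac{q^j-1}{q^m-1}\,(z^m-\bar z^m).
\end{equation}
Substituting $z=\bar z$ or $z=q\bar z$ gives zero, so $g_{j,k}$ vanishes on both walls. Since $\Delta=4\partial_z\partial_{\bar z}$, Lemma~\ref{lem:taylor} yields
\[
\LS g_{j,k}=2jk\,z^{j-1}\bar z^{k-1}+\text{terms of lower degree}.
\]
Every monomial in $z,\bar z$ of degree at most $n-3$ occurs as such a leading monomial. By induction on the degree, every polynomial of degree at most $n-3$ is therefore equal to $\LS R$ for some complex linear combination $R$ of the $g_{j,k}$.

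The polynomial $u=\Ima z^n$ is harmonic, zero on the walls and positive in the interior of $C$. By Lemma~\ref{lem:taylor}, $\deg\LS u\leq n-3$, so $\LS u=\LS R$ with $R$ as above (and $R=0$ if $n\leq2$). As $\LS$ commutes with taking real parts, $P=u-\Rea R$ is discrete harmonic. It vanishes on the walls, and its dominant term is $u$ because $\deg R<n$.
\end{proof}

As an illustration, take $n=3$. Then $\LS u$ is the constant $\mu=\sum_{s}a(s)(3s_1^2s_2-s_2^3)$, while $g_{1,1}=2x_2(x_2-\sqrt3x_1)$ and $\LS g_{1,1}=2$. We obtain
\[
P=3x_1^2x_2-x_2^3-\mu\,x_2(x_2-\sqrt3x_1),
\]
in agreement with the example in the introduction of \cite{DEW}.

\section{Proof of Theorem~\ref{thm:counter}}

Take $\mathcal S=\{-1,1\}^d$ and $a(s)=2^{-d}\bigl(1+\frac12s_1\cdots s_d\bigr)$. These weights are positive, and for $I\subset\{1,\ldots,d\}$,
\[
\sum_{s\in\mathcal S}a(s)\prod_{i\in I}s_i=
\begin{cases}
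1&\text{if } I=\emptyset,\\
\frac12&\text{if } I=\{1,\ldots,d\},\\
0&\text{otherwise.}
\end{cases}
\]
Since $d\geq3$ and $s_i^2=1$, conditions \eqref{eq:moments} hold. For $C=\R_+^d$, the group $H$ consists of the sign changes of the coordinates, $C$ is one of its Weyl chambers, and $P_0=x_1\cdots x_d$. An $\ap$-polynomial would have degree $d$ by Theorem~\ref{thm:main}\,\ref{it:nec} and would vanish on the coordinate hyperplanes, so it would equal $cP_0$ with $c>0$. However, expanding $\prod_i(x_i+s_i)$ and using the formula above gives $\LS P_0=\frac12\neq0$. \qed

\begin{thebibliography}{9}

\bibitem{BC}
M.~Brelot and G.~Choquet,
\emph{Polyn\^omes harmoniques et polyharmoniques},
in Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), Thone, Li\`ege, 1955, pp.~45--66.

\bibitem{DEW}
D.~Denisov, N.~Elizarov and V.~Wachtel,
\emph{Harmonic polynomials and other exactly computable characteristics for $2$-dimensional random walks in cones},
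arXiv:2601.03866 (2026).

\bibitem{DW}
D.~Denisov and V.~Wachtel,
\emph{Random walks in cones},
Ann. Probab. 43 (2015), pp.~992--1044.

\bibitem{GHR}
L.~Gohier, E.~Humbert and K.~Raschel,
\emph{Enumeration of walks in multidimensional orthants and reflection groups},
arXiv:2501.05654 (2025).

\bibitem{HR}
E.~Humbert and K.~Raschel,
\emph{Discrete harmonic polynomials in multidimensional orthants},
arXiv:2505.19622 (2025).

\bibitem{Hu}
J.~E. Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge University Press, Cambridge, 1990.

\bibitem{KOR}
W.~K\"onig, N.~O'Connell and S.~Roch,
\emph{Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles},
Electron. J. Probab. 7 (2002), no.~5.

\bibitem{LM}
A.~Logunov and E.~Malinnikova,
\emph{On ratios of harmonic functions},
Adv. Math. 274 (2015), pp.~241--262.

\bibitem{Mu}
B.~H. Murdoch,
\emph{A theorem on harmonic functions},
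J. London Math. Soc. 39 (1964), pp.~581--588.

\end{thebibliography}

\end{document}
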